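\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Quadratic FBSDEs with rough drift]{A short proof of the differentiability of quadratic forward-backward SDEs with rough drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
In this paper, we give a short proof of the theorem of Imkeller, Likibi Pellat and Menoukeu Pamen on quadratic forward-backward SDEs with rough drift. The solution is Malliavin differentiable when the drift is bounded and measurable, it is differentiable in the initial point when the drift is also H\"older continuous, and the derivatives solve the linearised equations. A two-point maximum principle, in which no coefficient is differentiated, bounds the control process by an explicit constant. The backward equation is therefore a Lipschitz one, and neither BMO martingales nor the theory of quadratic BSDEs is needed. It also follows that the truncation error vanishes from a finite level on.

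\section{Introduction}
In this paper, we revisit the smoothness of the solution to the forward-backward SDE (FBSDE)
\begin{align}
X_t^x&=x+\int_0^t b(s,X_s^x)\dd s+B_t,\label{sde}\\
Y_t^x&=\phi(X_T^x)+\int_t^T g(s,X_s^x,Y_s^x,Z_s^x)\dd s-\int_t^T Z_s^x\dd B_s,\label{bsde}
\end{align}
where the drift $b$ is not Lipschitz continuous and the driver $g$ grows quadratically in $z$.

For Lipschitz drivers and smooth forward coefficients, differentiability goes back to \cite{PP92,KPQ97}. Quadratic BSDEs were solved in \cite{Kob00} and differentiated in \cite{AIR07,BC08,IR10}. An approach through Cameron--Martin shifts was given in \cite{MPR17}. The linearisation of a quadratic equation has coefficients of size $|Z|$, and these works control it by the theory of BMO martingales.

Imkeller, Likibi Pellat and Menoukeu Pamen \cite{ILM} extended these results to rough drifts, and to drivers whose Lipschitz constants in $x$ and $y$ grow with $z$. Their main result consists of Theorems 5.3, 5.12 and 5.13 in \cite{ILM} (we use the numbering of the arXiv version of October 2022). Their proof starts from an existence theorem for quadratic BSDEs and a BMO bound. It continues with a priori estimates for stochastic Lipschitz equations, uniform bounds on the Malliavin derivatives of truncated equations, and the identification of weak limits. The later work \cite{LFM24}, on Dini continuous drifts and path-dependent terminal values, also relies on BMO martingales; its authors point out that the known uniform bounds on $Z$ do not apply to their drivers.

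It is a familiar idea that a bound on $Z$ turns a quadratic equation into a Lipschitz one; see \cite{Ric11,BE13,CN14} and \cite[Proposition 4.6]{ILM}. There the bound is read off the differentiated equation. This uses bounded derivatives of the data, which a rough drift does not provide. Closer to our argument are \cite{DG06,LMT22,LMO22}, where FBSDEs with discontinuous coefficients are solved by way of gradient estimates from the regularity theory of parabolic equations. The last two papers also prove Malliavin differentiability results; as noted in \cite{ILM}, the quadratic result in \cite{LMO22} does not give the equation for the derivatives.

In this paper, we bound $Z$ before differentiating anything. In the PDE associated with \eqref{sde}--\eqref{bsde}, the drift and the driver matter only through the inequality
\[
|\partial_tv+\tfrac12\Delta v|\le\gamma(1+|\nabla v|^2).
\]
For bounded $v$ with Lipschitz terminal value, this inequality alone bounds $\nabla v$, by half a page of calculus (Lemma \ref{grad}). After one cut-off of the driver, the arguments of the Lipschitz case \cite{PP92,KPQ97} give the three theorems under their original hypotheses. None of the steps of \cite{ILM} listed above is needed. Moreover, second moments of the Malliavin derivative of $X$ suffice, where \cite{ILM} uses all moments.

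We claim no novelty for the gradient estimate as a fact about PDEs. Its proof is the doubling of variables of Kruzhkov \cite{Kru67} and Ishii and Lions \cite{IL90}; see also \cite{AC09}, and \cite{PP13} for global estimates and the link with coupling. Our contribution is to observe that its simplest case removes the quadratic difficulty from the theorem of \cite{ILM}. Besides textbook material, we quote only published results on the forward equation, from the same sources as \cite{ILM}. The non-Markovian results of \cite[Sections 3--4]{ILM}, through which the original proof passes, are neither used nor reproved. The same holds for the path regularity theorem of \cite{ILM}.

The paper is laid out as follows. Section \ref{setting} fixes the assumptions and states the quoted results. The bound on $Z$ is proved in Section \ref{bounds} and the differentiability theorems in Section \ref{diff}. Section \ref{trunc} deals with the truncation error.

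\section{Setting and notation}\label{setting}
\subsection{Notation and assumptions}
Let $T>0$ and let $B$ be a $d$-dimensional Brownian motion with its augmented filtration $(\mathfrak F_t)$. For $p\ge2$ we use the following spaces, componentwise for vectors and matrices:
\begin{itemize}
\item $\cS^p$, the continuous adapted processes with $\|Y\|_{\cS^p}^p=\E\sup_t|Y_t|^p<\infty$, and $\cS^\infty$, the bounded ones;
\item $\cH^p$, the progressively measurable processes with $\|Z\|_{\cH^p}^p=\E(\int_0^T|Z_t|^2\dd t)^{p/2}<\infty$;
\item $\mathbb D^{1,2}$, the domain in $L^2$ of the Malliavin derivative $D$;
\item $\mathbb L_{1,2}$, the Hilbert space of $h\in\cH^2$ with $h_t\in\mathbb D^{1,2}$ for a.e.\ $t$ and $\E\int_0^T\!\int_0^T|D_uh_t|^2\dd u\,\dd t<\infty$;
\item $C_b^\infty$, the smooth functions that are bounded together with each of their derivatives.
\end{itemize}
We write $\Theta=(Y,Z)$, $\bX=(X,Y,Z)$, $\|\Theta\|_p=\|Y\|_{\cS^p}+\|Z\|_{\cH^p}$ and $\cL=\partial_t+\frac12\Delta$. The gradient $\nabla g$ is taken in $(x,y,z)$. The derivatives $D_u\bX$ and $\nabla\bX=\nabla_x\bX^x$ have $d$ columns, and equations for them are read column by column. The superscript $x$ is dropped when $x$ is fixed.

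The assumptions are those of \cite[Section 5]{ILM}.
\begin{itemize}
\item[(AX)] The drift $b:[0,T]\times\R^d\to\R^d$ is Borel and bounded.
\item[(AH)] In addition, for some $\beta\in(0,1)$, $b(t,\cdot)$ is $\beta$-H\"older continuous uniformly in $t$.
\item[(AY)] The function $\phi:\R^d\to\R$ is bounded and $\Lambda_\phi$-Lipschitz. The real-valued driver $g$ is measurable and, for some $\alpha\in(0,1)$ and some non-decreasing $f:\R_+\to\R_+$,
\begin{align*}
|g(t,x,0,0)|&\le\Lambda_0,\\
|g(t,x,y,z)-g(t,x',y,z)|&\le\Lambda_x\big(1+|y|+f(|y|)|z|^\alpha\big)|x-x'|,\\
|g(t,x,y,z)-g(t,x,y',z')|&\le\Lambda_y\big(1+|z|^\alpha+|z'|^\alpha\big)|y-y'|\\
&\quad+\Lambda_z\big(1+(f(|y|)+f(|y'|))(|z|+|z'|)\big)|z-z'|.
\end{align*}
\item[(AY1)] The functions $\phi$ and $g(t,\cdot,\cdot,\cdot)$, $t\in[0,T]$, are of class $C^1$.
\end{itemize}

\begin{remark}
The first bound on $g$ is written $\|g(t,0,0,0)\|_\infty\le\Lambda_0$ in \cite{ILM}. It is used there uniformly in $x$, through \cite[Assumption 3.2]{ILM}, and must be read so. Otherwise there need not be a bounded solution: $d=1$, $b=\phi=0$ and $g=x$ give $Y_t=(T-t)X_t$.
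\end{remark}

\subsection{Preliminary results}
For the forward equation we use the following. Part (i) is from \cite{Ver81,MMNPZ13} and part (ii) is from \cite[Theorem 5]{FGP10}.

\begin{thm}[The forward equation]\label{forward}\leavevmode
\begin{itemize}
\item[(i)] Under \textup{(AX)}, equation \eqref{sde} has a unique strong solution. For every $t$ we have $X_t\in\mathbb D^{1,2}$ and $\E\int_0^T|D_uX_t|^2\dd u\le C$, where $C$ depends only on $d$, $T$ and a bound for $|b|$.
\item[(ii)] Under \textup{(AH)}, almost surely the maps $x\mapsto X_t^x$ are diffeomorphisms and $\nabla X_t^x$ is continuous in $(t,x)$. For all $p\ge2$, $\sup_x\|\nabla X^x\|_{\cS^p}<\infty$. If $X^k$ are the solutions for the mollifications of $b$ in space, then $X^k\to X$ and $\nabla X^k\to\nabla X$ in $\cS^p$.
\end{itemize}
\end{thm}

For the backward equation we need only the Lipschitz theory \cite{KPQ97,BDHPS03}.

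\begin{lemm}[Lipschitz BSDEs]\label{lip}
Let $p\ge2$ and $\xi\in L^p(\mathfrak F_T)$. Let $F(t,\omega,y,z)$ be progressively measurable and $L$-Lipschitz in $(y,z)$, with $F(\cdot,0,0)\in\cH^p$. The BSDE with terminal value $\xi$ and driver $F$ has a unique solution $\Theta\in\cS^2\times\cH^2$, and $\|\Theta\|_p<\infty$. If $\Theta'$ corresponds to another such pair $(\xi',F')$, then
\begin{equation}\label{stab}
\|\Theta-\Theta'\|_p\le C(p,L,T)\big(\|\xi-\xi'\|_{L^p}+\|F(\cdot,\Theta')-F'(\cdot,\Theta')\|_{\cH^p}\big).
\end{equation}
\end{lemm}

The next lemma is the usual rule for differentiating an It\^o process.

\begin{lemm}\label{ito}
Let $\xi\in\mathbb D^{1,2}$ and $h\in\mathbb L_{1,2}$, and let $(Y,Z)\in\cS^2\times\cH^2$ satisfy $Y_t=\xi+\int_t^Th_s\dd s-\int_t^TZ_s\dd B_s$. Then $(Y,Z)\in\mathbb L_{1,2}$, $Y_t\in\mathbb D^{1,2}$ for all $t$, and
\begin{equation}\label{Dito}
D_uY_t=Z_u-\int_u^tD_uh_s\dd s+\int_u^tD_uZ_s\dd B_s,\qquad u\le t\le T.
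\end{equation}
\end{lemm}
\begin{proof}
We have $\int_0^TZ_s\dd B_s=\xi+\int_0^Th_s\dd s-Y_0\in\mathbb D^{1,2}$. By \cite[Lemma 1.3.4]{Nua06} (see also \cite{PP92,KPQ97}), this implies $Z\in\mathbb L_{1,2}$ and $D_u\int_0^tZ_s\dd B_s=Z_u+\int_u^tD_uZ_s\dd B_s$ for $u\le t$. Now apply $D_u$ to $Y_t=Y_0-\int_0^th_s\dd s+\int_0^tZ_s\dd B_s$.
\end{proof}

Finally, we recall a classical fact about bounded smooth nonlinearities. Its standard proof is given in Appendix \ref{app}.

\begin{lemm}\label{heat}
If $H$ and $\phi$ are in $C_b^\infty$, the equation $\cL v+H(t,x,v,\nabla v)=0$, $v(T,\cdot)=\phi$, has a solution $v\in C^{1,2}([0,T]\times\R^d)$ that is bounded together with each of its space derivatives.
\end{lemm}

\section{Boundedness of the control process}\label{bounds}
In this section we solve \eqref{bsde} and bound both components of the solution. Passing from $(0,0)$ to $(0,z)$ and then to $(y,z)$ in (AY), we get
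\[
|g(t,x,y,z)|\le\Lambda_0+\Lambda_z(1+2f(0)|z|)|z|+\Lambda_y(1+2|z|^\alpha)|y|.
\]
We may thus fix $\Lambda>0$ such that
\begin{equation}\label{growth}
|g(t,x,y,z)+b(t,x)\cdot z|\le\tfrac16\Lambda(1+|y|)(1+|z|^2),
\end{equation}
and we set
\[
M=(1+\|\phi\|_\infty)e^{\Lambda T},\qquad K=(1+\Lambda_\phi)e^{6\Lambda M^2},\qquad Q=\{(y,z):|y|\le M,\ |z|\le K\}.
\]

\begin{thm}[Existence, uniqueness and bounds]\label{bounded}
Suppose \textup{(AX)} and \textup{(AY)}. For every $x$, the BSDE \eqref{bsde} has exactly one solution in $\cS^\infty\times\cH^2$. It satisfies $|Y|\le M$ and $|Z|\le K$, $\dd t\otimes\dd\mathbb P$-a.e.
\end{thm}

The proof rests on the following lemma.

\begin{lemm}[Gradient bound]\label{grad}
Let $\gamma,M,L\ge0$ be any constants with $\gamma>0$. Let $v\in C^{1,2}([0,T]\times\R^d)$ satisfy
\[
|v|\le M,\qquad |\nabla v(T,\cdot)|\le L,\qquad |\cL v|\le\gamma(1+|\nabla v|^2).
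\]
Then $|\nabla v|\le\kappa:=(1+L)e^{6\gamma M}$.
\end{lemm}
\begin{proof}
Let $\psi(r)=\frac1{3\gamma}\log(1+3\gamma\kappa r)$ for $r\ge0$, so that
\[
\psi'=\kappa e^{-3\gamma\psi},\qquad\psi''=-3\gamma(\psi')^2.
\]
Since $\psi(r)\le\kappa r$, it is enough to prove that $v(t,x)-v(t,x')\le\psi(|x-x'|)$ everywhere. Suppose that this fails. Then for all small $\varepsilon>0$ the function
\[
\Phi(t,x,x')=v(t,x)-v(t,x')-\psi(|x-x'|)-\varepsilon|x+x'|^2
\]
has a positive supremum. As $\Phi\to-\infty$ uniformly in $t$ when $|x|+|x'|\to\infty$, the supremum is attained, say at $(t,x,x')$.

Because $\Phi>0$ at this point, $r:=|x-x'|>0$ and $\psi(r)+\varepsilon|x+x'|^2<2M$. Hence $q:=\psi'(r)\ge1+L$. By concavity $\psi(r)\ge qr\ge Lr$, which excludes $t=T$. Therefore
\[
\partial_tv(t,x)-\partial_tv(t,x')\le0.
\]
Choose an orthonormal basis $e_1,\dots,e_d$ with $e_1=(x-x')/r$. The first order conditions in space are $\nabla v(t,x)=qe_1+2\varepsilon(x+x')$ and $\nabla v(t,x')=qe_1-2\varepsilon(x+x')$. They give
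\[
|\nabla v(t,x)|^2+|\nabla v(t,x')|^2=2q^2+8\varepsilon^2|x+x'|^2\le2q^2+16M\varepsilon.
\]
The second order conditions along the lines $s\mapsto(x+se_1,x'-se_1)$ and, for $i\ge2$, $s\mapsto(x+se_i,x'+se_i)$ are
\[
\partial_{11}v(t,x)-\partial_{11}v(t,x')\le4\psi''(r)=-12\gamma q^2,\qquad
\partial_{ii}v(t,x)-\partial_{ii}v(t,x')\le8\varepsilon.
\]
Combining the last three displays with the hypothesis on $\cL v$, we obtain
\[
-\gamma(2+2q^2+16M\varepsilon)\le\cL v(t,x)-\cL v(t,x')\le-6\gamma q^2+4d\varepsilon.
\]
Since $q\ge1$, it follows that $2\gamma\le(4d+16\gamma M)\varepsilon$. This is false for small $\varepsilon$.
\end{proof}

Fix a smooth compactly supported $\chi:\R\times\R^d\to[0,1]$ that equals $1$ in a neighbourhood of $Q$, and put
\begin{equation}\label{cut}
\hat g(t,x,y,z)=\chi(y,z)\,g(t,x,y,z).
\end{equation}
By (AY), $\hat g$ is bounded and Lipschitz in $(x,y,z)$, uniformly in $t$.

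\begin{proof}[Proof of Theorem \ref{bounded}]
\textbf{Existence:} Let $\Theta$ solve \eqref{bsde} with $\hat g$ in place of $g$ (Lemma \ref{lip}). It suffices to show that $\Theta$ takes its values in $Q$, where $\hat g=g$.

\emph{Step 1: smoothing.} Let $H=\chi(y,z)\big(g(t,x,y,z)+b(t,x)\cdot z\big)$, extended by $0$ for $t\notin[0,T]$. This function is bounded, and uniformly Lipschitz in $(y,z)$. Let $H_k,\phi_k\in C_b^\infty$ be the mollifications of $H$ and $\phi$ in all variables, at radius $1/k\le1$. A shift of length at most $1$ multiplies $1+|y|$ by at most $2$ and $1+|z|^2$ by at most $3$. So \eqref{growth} gives
\begin{equation}\label{growthk}
|H_k(t,x,y,z)|\le\Lambda(1+|y|)(1+|z|^2).
\end{equation}
The functions $\eta_k(t,x)=\sup_{(y,z)\in Q}|H_k-H|(t,x,y,z)$ are uniformly bounded. Since $H$ and the $H_k$ have a common Lipschitz constant in $(y,z)$, we have $\eta_k(t,x)\to0$ whenever $(t,x)$ is a Lebesgue point of $H(\cdot,\cdot,y,z)$ for all rational $(y,z)$. This is the case for a.e.\ $(t,x)$. By Girsanov's theorem $X_t$ has a density for $t>0$, and so
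\begin{equation}\label{eta}
\E\int_0^T\eta_k(t,X_t)^2\dd t\to0.
\end{equation}

\emph{Step 2: bounds.} By Lemma \ref{heat}, let $v_k$ solve $\cL v_k+H_k(t,x,v_k,\nabla v_k)=0$ with $v_k(T,\cdot)=\phi_k$. We rewrite the equation as
\[
\cL v_k+c_k\cdot\nabla v_k=-H_k(t,x,v_k,0),\qquad c_k(t,x)=\int_0^1\nabla_zH_k(t,x,v_k,\theta\nabla v_k)\dd\theta.
\]
The field $c_k$ is bounded and Lipschitz in $x$. It\^o's formula along the diffusion with drift $c_k$, together with \eqref{growthk}, yields
\[
\|v_k(t,\cdot)\|_\infty\le\|\phi\|_\infty+\Lambda\int_t^T\big(1+\|v_k(s,\cdot)\|_\infty\big)\dd s.
\]
Gronwall's lemma gives $1+|v_k|\le M$. By \eqref{growthk}, Lemma \ref{grad} now applies with $\gamma=\Lambda M$ and $L=\Lambda_\phi$. Thus $|\nabla v_k|\le K$.

\emph{Step 3: the limit.} By Step 2, $\Theta_t^k:=(v_k,\nabla v_k)(t,X_t)$ lies in $Q$. On $Q$ we have $H-b\cdot z=\hat g$. Hence It\^o's formula shows that $\Theta^k$ solves the BSDE with terminal value $\phi_k(X_T)$ and driver $\hat g(t,X_t,y,z)+R_t^k$, where
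\[
R_t^k=(H_k-H)(t,X_t,\Theta_t^k),\qquad|R_t^k|\le\eta_k(t,X_t).
\]
As $\phi_k\to\phi$ uniformly, \eqref{stab} and \eqref{eta} give $\|\Theta^k-\Theta\|_2\to0$. So $\Theta\in Q$ almost everywhere.

\textbf{Uniqueness:} As in \cite{Kob00}, we use a high power of the difference. Let $(Y',Z')\in\cS^\infty\times\cH^2$ be another solution. Write $\delta Y=Y'-Y$, $\delta Z=Z'-Z$ and $\delta g=g(\cdot,X,Y',Z')-g(\cdot,X,Y,Z)$. The processes $Y$, $Y'$ and $Z$ are bounded. Applying (AY) with the intermediate point $(Y',Z)$, we find $|\delta g|\le C_0(|\delta Y|+|\delta Z|+|\delta Z|^2)$. Hence $|\delta Y\,\delta g|\le C(|\delta Y|^2+|\delta Z|^2)$. For an even integer $m\ge2C+2$, It\^o's formula gives
\[
\E(\delta Y_t)^m+\frac{m(m-1)}2\,\E\int_t^T(\delta Y_s)^{m-2}|\delta Z_s|^2\dd s
\le mC\,\E\int_t^T\big((\delta Y_s)^m+(\delta Y_s)^{m-2}|\delta Z_s|^2\big)\dd s.
\]
The term in $\delta Z$ on the right is absorbed by the left side. Gronwall's lemma gives $\delta Y=0$, and then $\int_0^T|\delta Z_s|^2\dd s=\langle\delta Y\rangle_T=0$.
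\end{proof}

\section{Differentiability of the FBSDE}\label{diff}
In this section we assume (AY1) as well. Then $\nabla\hat g$ is continuous in $(x,y,z)$ and bounded by some $L>0$. By Theorem \ref{bounded}, $g=\hat g$ and $\nabla g=\nabla\hat g$ along the solution, for every initial point. We therefore state the results for $g$ and prove them for $\hat g$. In particular, the linear BSDEs below have bounded coefficients, and Lemma \ref{lip} shows that they are uniquely solvable in $\cS^2\times\cH^2$.

\subsection{The case of a bounded measurable drift}
The following result contains \cite[Theorem 5.3]{ILM}.

\begin{thm}[Malliavin differentiability]\label{malliavin}
Suppose \textup{(AX)}, \textup{(AY)} and \textup{(AY1)}. Then $(Y,Z)\in\mathbb L_{1,2}\times(\mathbb L_{1,2})^d$. A version of $(D_uY_t,D_uZ_t)$ vanishes for $t<u$ and, on $[u,T]$, is the unique solution to
\begin{equation}\label{DY}
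D_uY_t=\nabla\phi(X_T)D_uX_T+\int_t^T\langle\nabla g(s,\bX_s),D_u\bX_s\rangle\dd s-\int_t^TD_uZ_s\dd B_s.
\end{equation}
For this version, $D_uY_u=Z_u$ almost surely for a.e.\ $u$.
\end{thm}
\begin{proof}
We differentiate the Picard iteration, following \cite{PP92,KPQ97}. Put $\mu=1+4L^2$ and $N(h)^2=\E\int_0^Te^{\mu s}|h_s|^2\dd s$. Let $(U,V)$ be square integrable, vanish before time $u$, and satisfy $U_t=\int_t^Th_s\dd s-\int_t^TV_s\dd B_s$ on $[u,T]$. It\^o's formula for $e^{\mu t}U_t^2$ and the inequality $2Uh\le4L^2U^2+h^2/(4L^2)$ give
\begin{equation}\label{contract}
N(U,V)\le\frac1{2L}N(h).
\end{equation}

Let $\Theta^0=0$ and define $\Theta^{n+1}$ by
\[
Y_t^{n+1}=\phi(X_T)+\int_t^T\hat g(s,X_s,\Theta_s^n)\dd s-\int_t^TZ_s^{n+1}\dd B_s.
\]
By \eqref{contract}, $N(\Theta^{n+1}-\Theta)\le\frac12N(\Theta^n-\Theta)$, so $\Theta^n\to\Theta$ in $\cH^2$. Consequently $A_s^n:=\nabla\hat g(s,X_s,\Theta_s^n)$ converges to $A_s:=\nabla\hat g(s,\bX_s)$ in $\dd s\otimes\dd\mathbb P$-measure.

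By induction, using Theorem \ref{forward}(i), the chain rule and Lemma \ref{ito}, each $\Theta^n$ is in $\mathbb L_{1,2}$. Its derivative $D_u\Theta^n_t$ vanishes for $t<u$, and for $t\ge u$
\[
D_uY_t^{n+1}=\nabla\phi(X_T)D_uX_T+\int_t^T\langle A_s^n,(D_uX_s,D_u\Theta_s^n)\rangle\dd s-\int_t^TD_uZ_s^{n+1}\dd B_s.
\]
For a.e.\ $u$, let $W_u$ be the solution to the linear equation \eqref{DY}, extended by $0$ before time $u$. By \eqref{stab}, the solution is a bounded linear function of the data $(D_uX_T,D_uX)\in L^2\times\cH^2$. Hence $W_u$ is measurable in $u$ and $\int_0^TN(W_u)^2\dd u<\infty$.

The difference $D_u\Theta^{n+1}-W_u$ solves on $[u,T]$ the BSDE with terminal value $0$ and driver
\[
\langle A^n,(0,D_u\Theta^n-W_u)\rangle+\langle A^n-A,(D_uX,W_u)\rangle.
\]
Set $\delta_n^2=\int_0^TN(D_u\Theta^n-W_u)^2\dd u$. Then \eqref{contract} gives
\[
\delta_{n+1}\le\frac12\delta_n+\frac1{2L}\Big(\int_0^TN\big(|A^n-A|\,|(D_uX,W_u)|\big)^2\dd u\Big)^{1/2}.
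\]
The last term tends to $0$ by dominated convergence, and so $\delta_n\to0$. As $D$ is closed, $\Theta\in\mathbb L_{1,2}$ and $D_u\Theta=W_u$.

Finally, Lemma \ref{ito} now applies with $h=\hat g(\cdot,\bX)$. For a.e.\ $u$, the right side of \eqref{Dito} and the first component of $W_u$ are continuous on $[u,T]$ and agree almost everywhere. They therefore agree at $t=u$, which is the identity $D_uY_u=Z_u$.
\end{proof}

\subsection{The case of a H\"older continuous drift}
The next two theorems, with Remark \ref{young}, give \cite[Theorems 5.12 and 5.13]{ILM}.

\begin{thm}[Classical differentiability]\label{classical}
Suppose \textup{(AH)}, \textup{(AY)} and \textup{(AY1)}. For every $p\ge2$, the map $x\mapsto(Y^x,Z^x)$ is continuously differentiable from $\R^d$ to $\cS^p\times\cH^p$. Its derivative is the unique solution to
\begin{equation}\label{nablaY}
\nabla Y_t=\nabla\phi(X_T)\nabla X_T+\int_t^T\langle\nabla g(s,\bX_s),\nabla\bX_s\rangle\dd s-\int_t^T\nabla Z_s\dd B_s.
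\end{equation}
\end{thm}
\begin{proof}
For $x,x'\in\R^d$ define
\begin{gather*}
J_s=\int_0^1\nabla X_s^{x+\theta(x'-x)}\dd\theta,\qquad
a=\int_0^1\nabla\phi\big(X_T^x+\theta(X_T^{x'}-X_T^x)\big)\dd\theta,\\
A_s=\int_0^1\nabla\hat g\big(s,\bX_s^x+\theta(\bX_s^{x'}-\bX_s^x)\big)\dd\theta.
\end{gather*}
Let $W^{x,x'}=(U,V)$ solve
\[
U_t=aJ_T+\int_t^T\langle A_s,(J_s,U_s,V_s)\rangle\dd s-\int_t^TV_s\dd B_s.
\]
For $x'=x$ this is \eqref{nablaY}. Since $X^{x'}-X^x=J\,(x'-x)$, uniqueness gives
\[
\Theta^{x'}-\Theta^x=W^{x,x'}(x'-x).
\]
It therefore suffices to prove that $W^{x,x'}\to W^{x_0,x_0}$ in $\cS^p\times\cH^p$ as $x,x'\to x_0$. We mark the objects belonging to $(x_0,x_0)$ with a superscript $0$.

By Theorem \ref{forward}(ii), $J\to J^0$ uniformly in time almost surely, and $J$ stays bounded in $\cS^{2p}$. So $J\to J^0$ in $\cS^p$. The same bound shows that $x\mapsto X^x$ is Lipschitz into $\cS^p$. By \eqref{stab}, $x\mapsto\Theta^x$ is then Lipschitz into $\cS^p\times\cH^p$. Thus $a\to a^0$ and $A\to A^0$, boundedly and in measure. Using \eqref{stab} once more, we get
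\[
\|W^{x,x'}-W^0\|_p\le C\Big(\|J-J^0\|_{\cS^p}+\big\||a-a^0|\,|J_T^0|\big\|_{L^p}+\big\||A-A^0|\,|(J^0,W^0)|\big\|_{\cH^p}\Big).
\]
The right side tends to $0$ by dominated convergence.
\end{proof}

\begin{thm}[Representation]\label{repr}
Suppose \textup{(AH)}, \textup{(AY)} and \textup{(AY1)}. The Malliavin derivatives have versions such that, for $u\le t$,
\begin{equation}\label{rep}
D_uX_t\,\nabla X_u=\nabla X_t,\qquad D_uY_t\,\nabla X_u=\nabla Y_t,\qquad D_uZ_t\,\nabla X_u=\nabla Z_t.
\end{equation}
The process $D_tY_t=\nabla Y_t(\nabla X_t)^{-1}$ is a continuous version of $Z$. In particular $Z_t\nabla X_t=\nabla Y_t$.
\end{thm}
\begin{proof}
The first identity is well known, and we recall the reason. For the mollified drifts, $D_uX_t^k\,\nabla X_u^k$ and $\nabla X_t^k$ solve the same linear ODE on $[u,T]$, so they are equal. By Theorem \ref{forward}, $X_t^k\to X_t$ in $L^2$ and $DX_t^k$ is bounded in $L^2(\Omega\times[0,T])$. Hence $DX_t^k\to DX_t$ weakly. Since $\nabla X^k\to\nabla X$ in $\cS^2$, the identity passes to the limit.

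Now fix $u$ outside a null set, and let $E_j=\{|\nabla X_u|\le j\}\in\mathfrak F_u$. Multiply \eqref{DY} on the right by $1_{E_j}\nabla X_u$, and multiply \eqref{nablaY} by $1_{E_j}$. By the first identity, $1_{E_j}D_u\Theta\,\nabla X_u$ and $1_{E_j}\nabla\Theta$ are square integrable solutions to the same Lipschitz BSDE on $[u,T]$. They coincide, and letting $j\to\infty$ proves \eqref{rep} for a.e.\ $u$. For the remaining $u$ we take \eqref{rep} as the definition of the versions.

By Theorem \ref{malliavin}, $Z_u=D_uY_u=\nabla Y_u(\nabla X_u)^{-1}$ for a.e.\ $u$. The right side is continuous, because $\nabla Y$ and $\nabla X$ are continuous and $\nabla X$ is invertible.
\end{proof}

\begin{remark}\label{young}
In \cite[Theorem 5.13]{ILM} the last identity in \eqref{rep} is printed with $\nabla X_t$ in place of $\nabla X_u$; the proof there gives the form above. That theorem also records a Young equation for $D_uX$, which concerns the forward process only. By \cite[Theorem 4.1]{Le20}, $\nabla X_t=I+\int_0^t\dd\boldsymbol V_s\,\nabla X_s$ as a pathwise Young integral, where $\boldsymbol V$ is the matrix process constructed there to represent $\int_0^\cdot\nabla b(s,X_s)\dd s$. Taking the increment over $[u,t]$ and multiplying on the right by $(\nabla X_u)^{-1}$, we obtain from \eqref{rep} the required equation $D_uX_t=I+\int_u^t\dd\boldsymbol V_s\,D_uX_s$.
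\end{remark}

\section{The truncation error}\label{trunc}
Let $\rho_n:\R\to\R$ be bounded, Lipschitz and equal to the identity on $[-n,n]$, and let it act on vectors componentwise. Let $\Theta^{(n)}$ solve \eqref{bsde} with the driver $g_n(t,x,y,z)=g(t,x,\rho_n(y),\rho_n(z))$. It is shown in \cite[Theorem 6.4]{ILM} that $\Theta^{(n)}\to\Theta$ at every polynomial rate. Theorem \ref{bounded} gives more.

\begin{cor}
Suppose \textup{(AX)} and \textup{(AY)}. Then $\Theta^{(n)}=\Theta$ for all $n\ge\max(M,K)$. In particular, $\|\Theta^{(n)}-\Theta\|_p\le C_{p,\kappa}\,n^{-\kappa}$ for all $n\ge1$, $p\ge2$ and $\kappa>0$.
\end{cor}
\begin{proof}
Each $g_n$ is bounded and Lipschitz in $(y,z)$, and $g_n=g$ on $Q$ when $n\ge\max(M,K)$. For these $n$, the pair $\Theta$ solves the truncated equation, whose solution is unique by Lemma \ref{lip}. The finitely many other errors are finite by the same lemma.
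\end{proof}

\appendix
\section{Proof of Lemma \ref{heat}}\label{app}
Let $(P_s)$ be the heat semigroup and $Gh(t)=\int_t^TP_{s-t}h(s)\dd s$. For $\mu>0$ set $|w|_m=\sup_te^{-\mu(T-t)}\|w(t)\|_{C^m_b}$. Since $\|P_sh\|_{C_b^{m+1}}\le C_ms^{-1/2}\|h\|_{C_b^m}$ for $0<s\le T$, we have
\begin{equation}\label{smooth}
|Gh|_{m+1}\le C_m\sqrt{\pi/\mu}\;|h|_m.
\end{equation}
Define $w_0=0$ and $w_{j+1}=P_{T-\cdot}\phi+G[H(\cdot,\cdot,w_j,\nabla w_j)]$. By \eqref{smooth} with $m=0$ and $\mu$ large, this iteration is a contraction for $|\cdot|_1$. It converges to a fixed point $v$.

Suppose that $\sup_{j,t}\|w_j(t)\|_{C_b^m}<\infty$ for some $m\ge1$. The derivatives of $w_j$ of order $m+1$ enter those of $H(\cdot,\cdot,w_j,\nabla w_j)$ of order $m$ linearly. Hence $|H(\cdot,\cdot,w_j,\nabla w_j)|_m\le C(1+|w_j|_{m+1})$, with $C$ independent of $j$ and $\mu$. For $\mu$ large, \eqref{smooth} gives $|w_{j+1}|_{m+1}\le C'+\frac12|w_j|_{m+1}$. By induction the $w_j$ are bounded in every $C_b^m$, and by interpolation all their space derivatives converge uniformly.

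Thus $v$ and $h=H(\cdot,\cdot,v,\nabla v)$ have bounded, jointly continuous space derivatives of all orders. We may then differentiate $v=P_{T-\cdot}\phi+Gh$ in $t$, which gives $\cL v=-h$. \qed

\begin{thebibliography}{99}

\bibitem{AC09}
B.~Andrews and J.~Clutterbuck.
\newblock Time-interior gradient estimates for quasilinear parabolic equations.
\newblock {\em Indiana Univ. Math. J.}, 58:351--380, 2009.

\bibitem{AIR07}
S.~Ankirchner, P.~Imkeller, and G.~dos Reis.
\newblock Classical and variational differentiability of BSDEs with quadratic growth.
\newblock {\em Electron. J. Probab.}, 12:1418--1453, 2007.

\bibitem{BC08}
P.~Briand and F.~Confortola.
\newblock BSDEs with stochastic Lipschitz condition and quadratic PDEs in Hilbert spaces.
\newblock {\em Stochastic Process. Appl.}, 118:818--838, 2008.

\bibitem{BDHPS03}
P.~Briand, B.~Delyon, Y.~Hu, E.~Pardoux, and L.~Stoica.
\newblock $L^p$ solutions of backward stochastic differential equations.
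\newblock {\em Stochastic Process. Appl.}, 108:109--129, 2003.

\bibitem{BE13}
P.~Briand and R.~Elie.
\newblock A simple constructive approach to quadratic BSDEs with or without delay.
\newblock {\em Stochastic Process. Appl.}, 123:2921--2939, 2013.

\bibitem{CN14}
P.~Cheridito and K.~Nam.
\newblock BSDEs with terminal conditions that have bounded Malliavin derivative.
\newblock {\em J. Funct. Anal.}, 266:1257--1285, 2014.

\bibitem{DG06}
F.~Delarue and G.~Guatteri.
\newblock Weak existence and uniqueness for forward-backward SDEs.
\newblock {\em Stochastic Process. Appl.}, 116:1712--1742, 2006.

\bibitem{KPQ97}
N.~El Karoui, S.~Peng, and M.~C. Quenez.
\newblock Backward stochastic differential equations in finance.
\newblock {\em Math. Finance}, 7:1--71, 1997.

\bibitem{FGP10}
F.~Flandoli, M.~Gubinelli, and E.~Priola.
\newblock Well-posedness of the transport equation by stochastic perturbation.
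\newblock {\em Invent. Math.}, 180:1--53, 2010.

\bibitem{IR10}
P.~Imkeller and G.~dos Reis.
\newblock Path regularity and explicit convergence rate for BSDE with truncated quadratic growth.
\newblock {\em Stochastic Process. Appl.}, 120:348--379, 2010.

\bibitem{ILM}
P.~Imkeller, R.~Likibi Pellat, and O.~Menoukeu Pamen.
\newblock Differentiability of quadratic forward-backward SDEs with rough drift.
\newblock {\em Ann. Appl. Probab.}, 34:4758--4798, 2024. arXiv:2210.05622.

\bibitem{IL90}
H.~Ishii and P.-L. Lions.
\newblock Viscosity solutions of fully nonlinear second-order elliptic partial differential equations.
\newblock {\em J. Differential Equations}, 83:26--78, 1990.

\bibitem{Kob00}
M.~Kobylanski.
\newblock Backward stochastic differential equations and partial differential equations with quadratic growth.
\newblock {\em Ann. Probab.}, 28:558--602, 2000.

\bibitem{Kru67}
S.~N. Kruzhkov.
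\newblock Nonlinear parabolic equations with two independent variables.
\newblock {\em Trudy Moskov. Mat. Obshch.}, 16:329--346, 1967.

\bibitem{Le20}
K.~L\^e.
\newblock A stochastic sewing lemma and applications.
\newblock {\em Electron. J. Probab.}, 25(38):1--55, 2020.

\bibitem{LFM24}
R.~Likibi Pellat, E.~Che Fonka, and O.~Menoukeu Pamen.
\newblock Time discretization of quadratic forward-backward SDEs with singular drifts.
\newblock arXiv:2412.08497, 2024.

\bibitem{LMO22}
R.~Likibi Pellat, O.~Menoukeu Pamen, and Y.~Ouknine.
\newblock A class of quadratic forward-backward stochastic differential equations.
\newblock {\em J. Math. Anal. Appl.}, 2022.

\bibitem{LMT22}
P.~Luo, O.~Menoukeu-Pamen, and L.~Tangpi.
\newblock Strong solutions of forward-backward stochastic differential equations with measurable coefficients.
\newblock {\em Stochastic Process. Appl.}, 144:1--22, 2022.

\bibitem{MPR17}
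T.~Mastrolia, D.~Possama\"{\i}, and A.~R\'eveillac.
\newblock On the Malliavin differentiability of BSDEs.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53:464--492, 2017.

\bibitem{MMNPZ13}
O.~Menoukeu-Pamen, T.~Meyer-Brandis, T.~Nilssen, F.~Proske, and T.~Zhang.
\newblock A variational approach to the construction and Malliavin differentiability of strong solutions of SDE's.
\newblock {\em Math. Ann.}, 357:761--799, 2013.

\bibitem{Nua06}
D.~Nualart.
\newblock {\em The Malliavin Calculus and Related Topics}.
\newblock Springer, 2nd edition, 2006.

\bibitem{PP92}
E.~Pardoux and S.~Peng.
\newblock Backward stochastic differential equations and quasilinear parabolic partial differential equations.
\newblock In {\em Stochastic Partial Differential Equations and Their Applications}, Lect. Notes Control Inf. Sci. 176, pages 200--217. Springer, 1992.

\bibitem{PP13}
A.~Porretta and E.~Priola.
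\newblock Global Lipschitz regularizing effects for linear and nonlinear parabolic equations.
\newblock {\em J. Math. Pures Appl.}, 100:633--686, 2013.

\bibitem{Ric11}
A.~Richou.
\newblock Numerical simulation of BSDEs with drivers of quadratic growth.
\newblock {\em Ann. Appl. Probab.}, 21:1933--1964, 2011.

\bibitem{Ver81}
A.~Yu. Veretennikov.
\newblock On strong solutions and explicit formulas for solutions of stochastic integral equations.
\newblock {\em Math. USSR Sb.}, 39:387--403, 1981.

\end{thebibliography}

\end{document}
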